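\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ro}{r_{\mathrm{odd}}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Odd-Ramsey numbers of Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd-Ramsey number $\ro(G,C_n)$ is the least number of colours in an edge-colouring of an $n$-vertex graph $G$ under which each Hamilton cycle uses some colour an odd number of times. Boyadzhiyska, Das, Lesgourgues, and Petrova showed that it has order $\sqrt n$ when $G$ is complete and $n$ is even, and asked for its value in $G(n,p)$. We determine it for every $p$, up to at most a polylogarithmic factor, and find three regimes. Write $d=np$. From the Hamiltonicity threshold up to $d=2^{\sqrt{\log_2 n}-4}$, it equals $1+\lceil\log_2\delta(G)\rceil$. From there up to $d=\sqrt{n\log n}$, it is within a polylogarithmic factor of $\exp(\log^2 d/\log n)$. For all larger $d$, it has order $\sqrt d$. In particular, we obtain the sharp threshold for $\ro(G,C_n)>k$ for every fixed $k$.
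\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{even-coloured} if it has an even number of edges of each colour. For graphs $G$ and $H$, the \emph{odd-Ramsey number} $\ro(G,H)$ is the least $r\ge1$ for which some $r$-colouring of $E(G)$ has no even-coloured copy of $H$.

The parameter comes from Alon's study of graph-codes~\cite{Alon}. The even-coloured subgraphs form a linear space of small codimension, so a good colouring gives a large family of graphs, no two of which differ by a copy of $H$. It is also a parity version of the generalised Ramsey numbers of Erd\H{o}s and Gy\'arf\'as~\cite{EG}. Most work has concerned complete hosts. Subpolynomial bounds were found first for small cliques, for instance in~\cite{CH,Yip}, and then for all cliques by Zhang~\cite{Zhang}. Versteegen~\cite{Ver} proved lower bounds for general $H$, and complete bipartite graphs are treated in~\cite{BDLPbip,DW}.

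We are concerned with the Hamilton cycle $C_n$, where $n$ is even. Boyadzhiyska, Das, Lesgourgues, and Petrova~\cite{BDLP} proved that $\ro(K_n,C_n)=\Theta(\sqrt n)$. Their lower bound depends on a structural lemma that needs the host to be complete, and for hosts of minimum degree $n/2+4$ they obtained a lower bound of three. They asked for the value of $\ro(G,C_n)$ when $G\sim G(n,p)$, for all $p$, and in particular for the threshold at which it exceeds two.

Minimum degree two is typically enough to make $G(n,p)$ Hamiltonian~\cite{Bol,KS}, and the question asks how much more is needed to control many parities at once. The closest earlier results concern the cycle space. For odd $n$, Christoph, Nenadov, and Petrova~\cite{CNP} showed that it is spanned by the Hamilton cycles when $p\ge C\log n/n$. Hefetz and Krivelevich~\cite{HK} extended this down to the threshold for minimum degree three; see also~\cite{ZSC}. Those proofs control one parity, whereas here there may be polynomially many.

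\subsection{Results}

Throughout, $\log$ is the natural logarithm, $\lg$ is the binary logarithm, and
\[
d=np,\qquad \beta=\frac{\log d}{\log n},\qquad d_0=2^{\sqrt{\lg n}-4},\qquad d_1=\sqrt{n\log n}.
\]
If $d<\log n$, then asymptotically almost surely (a.a.s.) there is no Hamilton cycle and the odd-Ramsey number is one. Our main result covers all other densities.

\begin{theorem}\label{thm:main}
Let $n$ be even, let $\log n\le d\le n$, and let $G\sim G(n,p)$. The following hold a.a.s.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\le d_0$, then $\ro(G,C_n)=1+\lceil\lg\max\{\delta(G),1\}\rceil$.
\item If $d_0\le d\le d_1$, then $d^{\beta}/\log^2n\le\ro(G,C_n)\le d^{\beta}\log^5n$.
\item If $d\ge d_1$, then $\sqrt d/1500\le\ro(G,C_n)\le4\sqrt d$.
\end{enumerate}
\end{theorem}

Thus, for fixed $\beta\in(0,1]$, the odd-Ramsey number is $n^{\min\{\beta^2,\,\beta/2\}+o(1)}$. The case $p=1$ recovers the order of magnitude found in~\cite{BDLP}. Part (a) and the classical limit law for the minimum degree~\cite{ER} give the threshold for each fixed number of colours. The question in~\cite{BDLP} is the case $k=2$.

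\begin{corollary}
Fix an integer $k\ge1$ and a real $x$, and let $j=2^{k-1}$. If $np=\log n+j\log\log n+x$, then, as $n\to\infty$ through even integers,
\[
\Pr\bigl(\ro(G(n,p),C_n)>k\bigr)\to\exp(-e^{-x}/j!).
\]
\end{corollary}

In the sparse range we prove a statement about all linear codes, including those that do not come from colourings.

\begin{theorem}\label{thm:linear}
Let $n$ be even and $\log n\le d\le d_0$. Then a.a.s.\ $G\sim G(n,p)$ has the following property. For every integer $m\ge0$ with $2^m<\delta(G)$ and every $w:E(G)\to\F^m$, the values of $w$ sum to zero along some Hamilton cycle.
\end{theorem}

Our colourings come from a deterministic packing theorem. A \emph{$v$-blocker} is a set of edges that meets every cycle through the vertex $v$. Given blockers $B_1,\dots,B_a$, the \emph{pattern} of an edge $e$ is $I(e)=\{i:e\in B_i\}$.

\begin{theorem}\label{thm:pack}
Let $a\ge b\ge1$ be integers and let $v$ be a vertex of a graph $G$. Suppose that
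\[
e\bigl(G[F\cup\{v\}]\bigr)\le\frac{a+1}{a+1-b}\,|F|
\qquad\text{for all $F\subseteq V(G)\setminus\{v\}$ with $|F|\le2a^2$.}
\]
Then there are $v$-blockers $B_1,\dots,B_a$ such that every pattern has size at most $b$, and at most $(a+1)^3$ different patterns occur.
\end{theorem}

\paragraph{Notation}
A \emph{weighting} assigns to each edge a vector over $\F$, and the weight $w(H)$ of a subgraph is the sum over its edges. We write $N^*(U)$ for the set of vertices with a neighbour in $U$, and $N(U)=N^*(U)\setminus U$. A graph is \emph{$h$-joined} if there is an edge between any two disjoint sets of $h$ vertices. Disjoint subgraphs are vertex-disjoint. In statements about random graphs, $n$ is even and sufficiently large. For the Chernoff and Harris inequalities, see~\cite{JLR}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:pack} and the upper bounds. In Section~\ref{sec:build} we reduce the search for an even-coloured Hamilton cycle to a local problem, which we solve in Section~\ref{sec:lower}. Section~\ref{sec:end} lists what remains open.

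\section{Upper bounds}\label{sec:upper}

\subsection{Colourings from blockers}

The following lemma generalises the finite-field construction of~\cite{BDLP}.

\begin{lemma}\label{lem:colour}
Let $B_1,\dots,B_a$ be $v$-blockers in $G$, where $\deg(v)\le2^a$. There is a weighting $w:E(G)\to\F^a$ such that each $w(e)$ is supported on $I(e)$, and a cycle has nonzero weight if and only if it contains $v$.
\end{lemma}

\begin{proof}
Give the neighbours $u$ of $v$ distinct labels $z(u)\in\F^a$. Since $B_i$ is a blocker, each component of $G-v-B_i$ contains at most one vertex $u$ with $uv\in E(G)\setminus B_i$. Let $\pi_i$ equal $z_i(u)$ on the component if there is such a $u$, and $0$ otherwise. Put $\pi=(\pi_1,\dots,\pi_a)$ and define
\[
w(xy)=\pi(x)+\pi(y)\quad(x,y\ne v),\qquad w(uv)=\pi(u)+z(u).
\]
The $i$th coordinate of $w$ vanishes outside $B_i$. A cycle avoiding $v$ has weight zero, and a cycle containing $uvu'$ has weight $z(u)+z(u')\ne0$.
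\end{proof}

If we use the weights as colours, then every even-coloured subgraph has weight zero. Hence $\ro(G,C_n)$ is at most the number of values of $w$.

Let us now pack the blockers. The function $\rho$ below is a predimension of the kind used by Shelah and Spencer~\cite{SS} and by Hrushovski~\cite{Hr}. It yields a substitute for the distance from $v$ that takes account of nearby cycles.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
For $F\subseteq V(G)\setminus\{v\}$, put $\rho(F)=a|F|-(a-b)\,e(G[F\cup\{v\}])$, and call $F$ \emph{small} if $|F|\le2a^2$. By hypothesis, a small set satisfies $\rho(F)\ge b|F|/(a+1-b)\ge|F|/a$. Counting edges gives
\begin{equation}\label{eq:sub}
\rho(F\cup F')+\rho(F\cap F')=\rho(F)+\rho(F')-(a-b)\,e(F\setminus F',F'\setminus F).
\end{equation}

\paragraph{Levels.}
The \emph{level} $f(x)$ of a vertex $x\ne v$ is the minimum of $\rho(F)$ over small sets $F$ containing $x$. Then $1\le f(x)\le a$, so every minimiser has at most $a^2$ vertices. The union of two minimisers is therefore small, and is a minimiser by~\eqref{eq:sub}. Let $F_x$ be the largest minimiser. All its vertices have level at most $f(x)$. Set $f(v)=0$ and $F_v=\emptyset$.

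An edge $xy$ with $f(y)\le f(x)$ has \emph{demand} $\mu(xy)=\max\{0,a-b-f(y)\}$. We claim that
\begin{equation}\label{eq:nest}
\mu(xy)>0\ \text{ and }\ f(y)\le f(x)\quad\Longrightarrow\quad F_y\subseteq F_x.
\end{equation}
We may assume that $y\ne v$. If $F_x\cap F_y$ contains $x$ or $y$, then $\rho(F_x\cap F_y)\ge f(y)$. So $\rho(F_x\cup F_y)\le f(x)$, and the maximality of $F_x$ gives the claim. Otherwise $xy$ joins $F_x\setminus F_y$ to $F_y\setminus F_x$. Then $\rho(F_x\cup F_y)\le f(x)+f(y)-(a-b)<f(x)$, which is impossible.

\paragraph{Distributing the demand.}
Fix $\theta\in[a]$. Let $E_\theta$ consist of the edges of positive demand whose higher end has level $\theta$, and call their ends of level $\theta$ \emph{upper ends}. We show that if $A\subseteq E_\theta$ has set of upper ends $F$, then
\begin{equation}\label{eq:hall}
\sum_{e\in A}\mu(e)\le(a-\theta)|F|.
\end{equation}
By treating components separately, we may assume that the edges of $A$ inside $F$ form a connected graph on $F\ne\emptyset$, with $s\ge|F|-1$ edges. Let $y_1,\dots,y_t$ list the lower ends of the other edges of $A$, with repetitions. By~\eqref{eq:nest}, the sets $F_x$ with $x\in F$ coincide, and they contain $F^+=F\cup\bigcup_jF_{y_j}$. Thus $F^+$ is small.

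By~\eqref{eq:sub} and nonnegativity, $\rho(\bigcup_jF_{y_j})\le\sum_jf(y_j)$. This union is disjoint from $F$, as its vertices have level less than $\theta$. Consequently
\[
\theta\le\rho(F^+)\le\sum_jf(y_j)+a|F|-(a-b)(s+t).
\]
The $t$ edges leaving $F$ therefore have total demand at most $a|F|-(a-b)s-\theta$. Each of the other $s$ edges has demand $a-b-\theta$. The total is at most $a|F|-\theta(s+1)$, which proves~\eqref{eq:hall}.

By Hall's theorem, we can split the demand of each $e\in E_\theta$ into nonnegative integers $\mu_x(e)$, one for each upper end $x$, so that every vertex receives at most $a-\theta$ in total. Call an edge \emph{shared} if it has two positive parts. If some shared edges form a cycle, we can shift demand around it, keeping the total at every vertex fixed, until one of them stops being shared. So we may assume that the shared edges form a forest.

Order $\{\theta+1,\dots,a\}$ cyclically. At each vertex $x$ of level $\theta$, choose pairwise disjoint arcs $J_x(e)$ of lengths $\mu_x(e)$. We are free to rotate all the arcs at a vertex together. Working outwards from a root in each tree, we may thus ensure that, for each shared edge, one of its two arcs begins just after the other ends. Such an edge has demand less than $a-\theta$, so these two arcs do not overlap. Hence, for every $e\in E_\theta$, the union $J(e)$ of its arcs is an arc of length exactly $\mu(e)$. For edges of demand zero, let $J(e)=\emptyset$.

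\paragraph{The blockers.}
For $e=xy$ with $f(y)\le f(x)$, define
\[
I(e)=\{f(y)+1,\dots,a\}\setminus J(e),\qquad\text{and let}\qquad B_i=\{e:i\in I(e)\}.
\]
Then $|I(e)|=a-f(y)-\mu(e)\le b$. The two levels and the starting point of $J(e)$ determine $I(e)$, so there are at most $(a+1)^3$ patterns.

Suppose that a cycle through $v$ avoids $B_i$. Call a vertex \emph{active} if its level is less than $i$; in particular $v$ is active. If an edge $e$ of the cycle has an active end, then $i\in J(e)$. In that case both its ends are active, and $i\in J_x(e)$ for an end $x\ne v$, to which we assign $e$. Following the cycle from $v$, we see that all its edges get assigned. No vertex is assigned two edges, since its arcs are disjoint, and $v$ is assigned none. This is impossible, because a cycle has as many edges as vertices.
\end{proof}

\subsection{Proof of the upper bounds}

We need two facts about random graphs. For $\kappa>1$, call $v$ \emph{$(\kappa,s_0)$-dense} if some set $F$ of at most $s_0$ other vertices has $e(G[F\cup\{v\}])>\frac{\kappa}{\kappa-1}|F|$.

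\begin{lemma}\label{lem:dense}
If $d\ge1$, a given vertex of $G(n,p)$ is $(\kappa,s_0)$-dense with probability at most $s_0^2(8d)^\kappa/n$.
\end{lemma}

\begin{proof}
We may assume that the bound is at most one. If $|F|=s$, then $F\cup\{v\}$ must span at least $s+j$ edges, where $j=\lfloor s/(\kappa-1)\rfloor+1$. The probability that such an $F$ exists is at most
\[
(en/s)^s(esp)^{s+j}=(e^2d)^s(esp)^j\le\bigl(s(8d)^\kappa/n\bigr)^j\le s(8d)^\kappa/n.
\]
Now sum over $s\le s_0$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\log n\le d\le d_0$. There is an integer $k=k(n,p)\le2d$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A given vertex has degree at most $k$ with probability at most $4d\log n/n$, and a.a.s.\ $\delta(G)\le k$.
\item Call a vertex \emph{low} if its degree is at most $\max\{k+10^5\log^2d,\,3\sqrt d\}$. Then a.a.s.\ there are at most $\sqrt n$ low vertices, and no connected subgraph on at most seven vertices contains two low vertices, or both a low vertex and a cycle.
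\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i=\Pr(\mathrm{Bin}(n-1,p)\le i)$, and let $k$ be least with $nP_k\ge\log n$. Then $1\le k\le2d$. Two given vertices both have degree at most $k$ with probability at most $\Pr(\mathrm{Bin}(n-2,p)\le k)^2\le(1-p)^{-2}P_k^2$. So Chebyshev's inequality gives $\delta(G)\le k$ a.a.s.

From $k-1$ onwards, consecutive binomial probabilities grow by a factor of at most $q=\max\{1,d/(k(1-p))\}\le2d$. Hence
\[
P_{k+i}\le(i+2)q^{i+1}\log n/n,
\]
and $i=0$ completes (i). Now let $i\le10^5\log^2d=O(\log n)$. If $d\le\log^2n$, then $q^{i+1}\le\exp(O((\log\log n)^3))$. Otherwise Chernoff's bound gives $k\ge(1-o(1))d$, so $q=1+o(1)$. In both cases $P_{k+i}\le n^{-1+o(1)}$. Also $P_{3\sqrt d}\le e^{-(1-o(1))d}$. So a vertex is low with probability at most $n^{-1+o(1)}$, and Markov's inequality bounds the number of low vertices.

The same probability bound holds if we ignore the edges inside a given set of at most seven vertices, and this makes the events for those vertices independent. The expected number of forbidden trees and unicyclic subgraphs is therefore at most $nd^6n^{-2+o(1)}+d^7n^{-1+o(1)}=o(1)$.
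\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
(a) Let $\kappa=\lg(8d)\le\sqrt{\lg n}-1$. By Lemma~\ref{lem:dense}, a vertex is $(\kappa,2\kappa^2)$-dense with probability at most $8\kappa^42^{-2\sqrt{\lg n}}$. This event is increasing, while having degree at most $k$ is decreasing. By Harris's inequality and Lemma~\ref{lem:low}, the expected number of vertices with both properties is at most $32\kappa^42^{-2\sqrt{\lg n}}d\log n=o(1)$. So a.a.s.\ a vertex $v$ of minimum degree is not dense.

If $\delta(G)\le1$, there is nothing to prove. Otherwise put $a=\lceil\lg\delta(G)\rceil\le\kappa-1$ and apply Theorem~\ref{thm:pack} with $b=1$. Every weight given by Lemma~\ref{lem:colour} is zero or a standard basis vector, so $a+1$ colours suffice.

(b) Let $a=\lceil\lg(2d)\rceil$ and $b=\lceil(a+1)\lg(8d)/\lg(n/a^5)\rceil$, so that $b\le a$. Apply Lemma~\ref{lem:dense} with $\kappa=(a+1)/b$ and $s_0=2a^2$. A given vertex fails the hypothesis of Theorem~\ref{thm:pack} with probability at most $4/a$, and a.a.s.\ its degree is at most $2^a$. Since $\beta\le1/2+o(1)$,
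\[
b\le1+\frac{\lg^2(8d)}{\lg(n/a^5)}\le\beta\lg d+\Bigl(\frac54+o(1)\Bigr)\lg a.
\]
Lemma~\ref{lem:colour} then uses at most $(a+1)^32^b\le d^\beta\log^5n$ colours.

(c) Here the colouring of~\cite{BDLP} suffices. Take $v$ with $2\le\deg(v)\le1.1d$, and let $a=\lceil\lg\deg(v)\rceil$. Let $\lfloor a/2\rfloor$ of the blockers consist of the edges at $v$, and let the others consist of all remaining edges. This uses at most $2^{\lfloor a/2\rfloor}+2^{\lceil a/2\rceil}\le3\sqrt{\deg(v)}\le4\sqrt d$ colours.
\end{proof}

\section{Building even-coloured Hamilton cycles}\label{sec:build}

\subsection{Main tools and proof outline}

In Lemma~\ref{lem:colour}, the weights away from one vertex come from a potential $\pi$. We show that every weighting looks like this away from a few vertices, once we factor out the parities that can be corrected at will. The first definition adapts the notion of balance in gain graphs~\cite{Zas}.

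\begin{definition}[Balance, neutral paths]
Let $w:E(G)\to\F^m$, let $W$ be a subspace of $\F^m$, and let $X\subseteq V(G)$. The graph $G-X$ is \emph{balanced modulo $W$} if there are $c\in\F^m/W$ and $\pi:V(G)\setminus X\to\F^m/W$ such that the weighting $w'(e)=w(e)+c\in\F^m/W$ satisfies
\[
w'(xy)=\pi(x)+\pi(y)\qquad\text{for every edge $xy$ of $G-X$.}
\]
Given $c$ and $\pi$, a path $P$ is \emph{neutral} if its ends $x,y$ lie outside $X$, its interior is a nonempty subset of $X$, and $w'(P)=\pi(x)+\pi(y)$.
\end{definition}

The corrections are made by the parity-switchers of Christoph, Nenadov, and Petrova~\cite{CNP}.

\begin{definition}[Switch]
A \emph{switch} consists of an even cycle $x_0x_1\dots x_{2j-1}x_0$ and disjoint paths joining $x_i$ to $x_{2j-i}$ for $1\le i<j$, whose interiors avoid the cycle. Its \emph{ends} are $x_0$ and $x_j$.
\end{definition}

Together with the joining paths, either perfect matching of the cycle forms a spanning path of the switch between its ends. Exchanging one for the other changes the weight by the weight of the cycle.

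We first find a small set $X$ and some even cycles in $G-X$, with weights spanning a space $W$, such that $G-X$ is balanced modulo $W$. We then show that a cover of $X$ by neutral paths yields a Hamilton cycle of weight zero. In sparse graphs, such a cover exists by the pigeonhole principle. In denser graphs, it can fail to exist only if $\pi$ takes many values on the neighbourhood of some vertex, and we show that a random graph has no such potential.

\subsection{Auxiliary results}

An $n$-vertex graph with $n\ge3$ is a \emph{$C$-expander} if $|N(U)|\ge C|U|$ whenever $|U|<n/2C$, and there is an edge between any two disjoint sets of size at least $n/2C$.

\begin{theorem}[{Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite[Theorem 7.1]{DMMPS}}]\label{thm:ham}
For every sufficiently large constant $C$, any two vertices of a $C$-expander are the ends of a Hamilton path.
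\end{theorem}

A subgraph $K$ of a graph $H$ is \emph{$(D,h)$-extendable} if $\Delta(K)\le D$ and, for all $U\subseteq V(H)$ with $0<|U|\le2h$,
\[
|N_H^*(U)\setminus V(K)|\ge(D-1)|U|-\sum_{x\in U\cap V(K)}(\deg_K(x)-1).
\]

\begin{lemma}[{Montgomery~\cite[Corollary 3.12]{Mon}}]\label{lem:ext}
Let $D\ge3$ and $h\ge1$. Let $K$ be a $(D,h)$-extendable subgraph of an $h$-joined graph $H$, with $|V(K)|\le|V(H)|-10Dh$. Any two vertices of $K$ of degree at most $D/2$ in $K$ are joined by a path $P$ of length $2\lceil\log(2h)/\log(D-1)\rceil+1$, with interior outside $K$, such that $K\cup P$ is $(D,h)$-extendable.
\end{lemma}

For the rest of the paper, set
\[
h=\lceil5n\log d/d\rceil,\qquad D=\lceil d^{1/10}\rceil,\qquad \ell=23/\beta,\qquad L=200/\beta,\qquad \Lambda=2500.
\]
A cycle is \emph{short} if its length is at most $L$.

\begin{lemma}\label{lem:typical}
If $d\ge\log n$, then a.a.s.\ $G\sim G(n,p)$ has the following properties.
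\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $G$ is $h$-joined.
\item If $|U|\le2h$ and each vertex of $U$ has at least $\sqrt d$ neighbours in a set $R$, then $|N^*(U)\cap R|\ge D|U|$.
\item Every nonempty induced subgraph of minimum degree at least $\sqrt d$ is non-bipartite and has diameter at most $\ell$.
\item No vertex has more than $\Lambda$ neighbours on a connected subgraph with at most $3L$ vertices and maximum degree at most four.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (T1) fails with probability at most $\binom nh^2e^{-ph^2}\le d^{-3h}$.

For (T2), put $t=d^{1/4}$. The probability that some set of $s\le nd^{-4/5}$ vertices spans more than $ts$ edges is at most
\[
\sum_s\Bigl[\frac{en}{s}\Bigl(\frac{2sd^{3/4}}{n}\Bigr)^t\Bigr]^s\le\sum_{s\ge1}\bigl[2ed^{3/4}(2d^{-1/20})^{t-1}\bigr]^s=o(1).
\]
If (T2) failed, then $U\cup(N^*(U)\cap R)$ would be such a set, since it would have at most $(D+1)|U|\le nd^{-4/5}$ vertices and at least $\sqrt d\,|U|/2$ edges.

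For (T3), property (T2) shows that every ball of radius $\lceil10/\beta\rceil$ in the subgraph has at least $h$ vertices. By (T1), the diameter is at most $2\lceil10/\beta\rceil+1\le\ell$. By (T2) again, the subgraph has at least $4h$ vertices, and by (T1) it has no independent set of size $2h$. So it is not bipartite.

Property (T4) is trivial when $d\ge\sqrt n$, since then $3L\le1200$. Otherwise, a violation gives a tree on $s\le3L$ vertices and a vertex sending $\Lambda-4$ non-tree edges to it. The expected number of these configurations is at most
\[
\sum_{s\le3L}n(ed)^s\cdot n2^sp^{\Lambda-4}\le3Ln^2d^{6L}n^{-1248}=3Ln^{-46}=o(1).\qedhere
\]
\end{proof}

\subsection{Reduction to neutral paths}

In this subsection $G$ satisfies (T1)--(T4), and $w:E(G)\to\F^m$ is arbitrary.

\begin{lemma}\label{lem:balance}
Let $H$ be a nonempty induced subgraph with $\delta(H)\ge2\sqrt d$. If a subspace $W$ contains the weight of every short even cycle of $H$, then $H$ is balanced modulo $W$.
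\end{lemma}

\begin{proof}
Let $C$ and $C'$ be odd cycles in $H$ of length at most $2\ell+1$. By (T4), property (T3) still applies after we delete both cycles and a path with at most $L$ vertices.

Suppose first that $C$ and $C'$ are disjoint. We can join them by two disjoint paths of length at most $\ell+2$ whose interiors avoid the cycles: step off the cycles and use (T3), once for each path. The ends of these paths cut each cycle into an odd arc and an even arc. Pairing the arcs suitably gives two even cycles of length at most $6\ell+6\le L$, whose weights sum to $w(C)+w(C')$. Hence $w(C)\equiv w(C')$ modulo $W$. If $C$ and $C'$ intersect, we get the same conclusion by comparing both with an odd cycle of length at most $2\ell+1$ in $H-V(C)-V(C')$, which exists by (T3).

So all these odd cycles have a common weight $c$ modulo $W$. Let $w'=w+c$, take a breadth-first spanning tree of $H$, and let $\pi(x)$ be the $w'$-weight of the tree path from the root to $x$. Every fundamental cycle has length at most $2\ell+1$, and hence has $w'$-weight zero. Thus $w'(xy)=\pi(x)+\pi(y)$ on all edges of $H$.
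\end{proof}

\begin{lemma}\label{lem:stable}
Let $H_0$ be a nonempty induced subgraph with $\delta(H_0)\ge2\sqrt d+2\Lambda m^2$. Then $H_0$ contains a collection of at most $2m^2$ disjoint short even cycles, partitioned into families $\cD$ and $\cS$, such that $H_0-V(\cD)$ is balanced modulo the span of the weights of the cycles in $\cS$.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$, let $\cS_i$ be a maximal family of disjoint short even cycles in $H_{i-1}$ with linearly independent weights. Let $W_i$ be the span of these weights, and let $H_i=H_{i-1}-V(\cS_i)$. By maximality, every short even cycle of $H_i$ has weight in $W_i$. In particular $W_{i+1}\subseteq W_i$.

At the first $i$ for which equality holds, set $\cD=\cS_1\cup\dots\cup\cS_i$ and $\cS=\cS_{i+1}$. There are at most $m(m+1)/2+m\le2m^2$ cycles in all. By (T4) we have $\delta(H_i)\ge2\sqrt d$, so Lemma~\ref{lem:balance} applies to $H_i$ and $W_i=W_{i+1}$.
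\end{proof}

The cycles of $\cS$ lie inside the balanced graph. For this reason we need not keep track of the weights of the paths used to connect them.

\begin{lemma}\label{lem:complete}
Suppose that $G-X$ is balanced modulo $W$, and that $\cS$ is a family of disjoint even cycles in $G-X$ whose weights span $W$. Let $\cP$ be a family of disjoint neutral paths that covers $X$ and avoids $V(\cS)$, and put $Z=V(\cP)\cup V(\cS)$. If $|Z|\le\beta n/100$ and every vertex outside $X$ has at least $\sqrt d$ neighbours outside $Z$, then $G$ has a Hamilton cycle of weight zero.
\end{lemma}

\begin{proof}
By (T2), the edgeless graph on $Z\setminus X$ is $(D,h)$-extendable in $G-X$. We use Lemma~\ref{lem:ext} repeatedly, first to make each cycle of $\cS$ into a switch, and then to join the switches and the paths of $\cP$ end to end in one chain. Each vertex of $Z\setminus X$ is an end of at most one new path, and each new path has length at most $24/\beta$. So we add at most $n/4$ vertices. As $Dh=o(n)$, the lemma applies at every step.

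Let $K$ be the final extendable subgraph. Let $R$ consist of the two ends of the chain and all vertices outside it, so that $|R|\ge n/2$. The two ends are isolated in $K$. Hence every $U\subseteq R$ with $|U|\le2h$ has at least $(D-2)|U|$ neighbours in $R\setminus U$. Any larger $U$ has at least $|R|-|U|-h$ such neighbours, by (T1). Since $D\to\infty$ and $h=o(n)$, the graph $G[R]$ is a $C$-expander for any large fixed $C$. Theorem~\ref{thm:ham} now closes the chain into a Hamilton cycle, in which each switch can be traversed in either way. If the chain is empty, then $R=V(G)$ and we take any Hamilton cycle.

As $n$ is even, the $w$-weight of this cycle modulo $W$ equals its $w'$-weight. The cycle consists of neutral paths and edges of $G-X$, so its $w'$-weight is $\sum_{x\notin X}2\pi(x)=0$. Its $w$-weight thus lies in $W$, and becomes zero after we change the traversal of suitable switches.
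\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Sparse graphs}

For an exact result we must be able to choose among all the neighbours of a vertex of minimum degree. We therefore protect the low vertices and cover them first.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Assume the conclusions of Lemmas~\ref{lem:low} and~\ref{lem:typical}, and note that $m\le\lg(2d)$. Let $T$ be the set of low vertices, let $X_0=T\cup N(T)$, and let $Y$ be the set of vertices within distance two of $T$. By Lemma~\ref{lem:low}(ii), the set $T$ is independent, each vertex of $N(T)$ has exactly one neighbour in $X_0$, and
\begin{equation}\label{eq:one}
\text{each vertex outside $X_0$ has at most one neighbour in $Y$.}
\end{equation}
Indeed, a vertex with two such neighbours, together with shortest paths from them to $T$, would form a forbidden subgraph.

Thus $\delta(G-X_0)\ge3\sqrt d-1$, and Lemma~\ref{lem:stable} applies to $G-X_0$. Let $X=X_0\cup V(\cD)$, and let $w'$ and $\pi$ witness that $G-X$ is balanced.

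\paragraph{Covering the low vertices.}
For each $u\in N(T)$, choose a neighbour $u'$ outside $X\cup V(\cS)$. This is possible by (T4), as $u$ is not low, and the chosen vertices are distinct by~\eqref{eq:one}. Each $v\in T$ has more than $2^m$ neighbours $u$, so two of them, $u_1$ and $u_2$, give the same value of $w'(vu)+w'(uu')+\pi(u')$. The paths $u_1'u_1vu_2u_2'$ are neutral and disjoint.

\paragraph{Covering the rest of $X$.}
Let $Z$ consist of $X$, $V(\cS)$, and the ends of the paths chosen so far. For each uncovered $x\in X$ in turn, we choose two neighbours $y_1,y_2\notin Z$ with the same value of $w'(xy)+\pi(y)$, and add the neutral path $y_1xy_2$.

To see that this is possible, we check that a vertex that is not low never has more than $2\Lambda m^2+3$ neighbours in $Z$. By (T4), the cycles of $\cD\cup\cS$ and the ends attached to them account for at most $2\Lambda m^2$. The rest of $Z$ lies in $Y$, and consists of $X_0$ and at most two ends attached to each vertex of $N(T)$. By~\eqref{eq:one}, a vertex outside $X_0$ has at most one neighbour there. Also by~\eqref{eq:one}, a vertex of $N(T)$ is adjacent to none of these ends except its own, so it has at most three neighbours there.

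Since $2\Lambda m^2+3\le10^5\log^2d$, every vertex that is not low keeps at least $\max\{\delta(G),\sqrt d\}$ neighbours outside $Z$. So the pigeonhole principle always provides $y_1$ and $y_2$. At the end $|Z|\le n^{1/2+o(1)}$, and Lemma~\ref{lem:complete} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
We may assume that $\delta(G)\ge2$. Let $m=\lceil\lg\delta(G)\rceil-1$. Given a colouring with $m+1$ colours, weight the first $m$ colours by a basis of $\F^m$ and the last by zero. By Theorem~\ref{thm:linear}, some Hamilton cycle uses each of the first $m$ colours an even number of times. The same then holds for the last colour, because $n$ is even.
\end{proof}

\subsection{Denser graphs}

From now on $d\ge d_0$, and $r=r(n,p)$ is a positive integer with
\begin{equation}\label{eq:r}
r^2\le\beta d/10^6.
\end{equation}
A \emph{seed} consists of the following data, which do not depend on $G$:
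\begin{itemize}
\item disjoint vertex sets $S$ and $A$, with $|S|\le d/200$ and $|A|=\lceil0.95d\rceil$;
\item a quotient $\Gamma$ of $\F^r$, and a translate $Q\subseteq\Gamma$ of the image of the standard basis;
\item a map $\pi:A\to\Gamma$ that takes no value more than $r$ times, and all of whose values are sums of at most $\ell$ elements of $Q$.
\end{itemize}
An \emph{extension} of the seed extends $\pi$ to $V(G)\setminus S$ so that $\pi(x)+\pi(y)\in Q$ on every edge $xy$ of $G-S$.

\begin{lemma}\label{lem:seed}
A.a.s., if $\ro(G,C_n)\le r$, then some seed has an extension.
\end{lemma}

\begin{proof}
Assume (T1)--(T4) and $\delta(G)\ge0.99d$. Take an $r$-colouring with no even-coloured Hamilton cycle, and weight the colours by the standard basis of $\F^r$. Apply Lemma~\ref{lem:stable} to $G$, and put $X=V(\cD)$. Try to cover $X$ greedily by neutral paths $y_1xy_2$, as in the proof of Theorem~\ref{thm:linear}. The set $Z$ defined there always has size at most $6r^2L\le d/200\le\beta n/100$.

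By Lemma~\ref{lem:complete}, the attempt must fail at some $x\in X$. Let $S$ be the set $Z$ at that moment. The values $w'(xy)+\pi(y)$ are distinct for $y\in N(x)\setminus S$, and $w'$ has at most $r$ values. So $\pi$ takes no value more than $r$ times on $N(x)\setminus S$, and we choose $A$ inside this set. Let $Q$ be the set of $w'$-weights of the $r$ colours. Finally, add a constant to $\pi$ so that it vanishes at some vertex of $G-S$. By (T3), all its values on $G-S$ are then sums of at most $\ell$ elements of $Q$.
\end{proof}

As $\ell\log(r+1)\le23\log n$, the number of seeds is at most
\[
n^{O(d)}\,2^{r^2+r}\,(r+1)^{\ell d}=\exp(O(d\log n)).
\]
It therefore suffices to show that each fixed seed has an extension with probability $\exp(-\omega(d\log n))$. Say that $g\in\Gamma$ \emph{fits} a vertex $u\in A$ if $g+\pi(u)\in Q$. Each $g$ fits at most $r^2$ vertices.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c)]
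Let $r=\lfloor\sqrt d/1500\rfloor$, which satisfies~\eqref{eq:r} since $\beta\ge1/2$. Fix a seed and put $y=d^2/n\ge\log n$. If there is an extension, then for every $x\notin S\cup A$ some element of $\Gamma$ fits all the neighbours of $x$ in $A$. We need only consider elements that fit some vertex, and there are at most $r|A|\le d^{3/2}=(ny)^{3/4}\le e^{0.8y}$ of them. So, for a given $x$, this event has probability at most
\[
e^{0.8y}(1-p)^{|A|-r^2}\le e^{-y/10}.
\]
There are at least $n/25$ such vertices $x$, and the events are independent. Hence the seed has an extension with probability at most $e^{-d^2/250}$.
\end{proof}

In the middle range a typical vertex has too few neighbours in $A$ for this argument. We instead explore the graph, keeping a list of possible values at each vertex reached. A step along an edge lengthens the lists, and an edge back to $A$ shortens them. The exponent $\beta$ is the point at which the two effects cancel.

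\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
Let $r=\lfloor d^\beta/\log^2n\rfloor$, which we may assume to be positive. Since $d\le d_1$, we have $\beta\le0.6$ and $d^{2\beta-1}\le\log n$. In particular~\eqref{eq:r} holds.

Fix a seed. Let $t=\lceil\lg n\rceil+1$ and $q=p/t$, and note that $dq\le1$. Couple $G$ so that it contains independent random graphs $G_1,\dots,G_t\sim G(n,q)$. We expose one of them in each round. Throughout, we maintain a set $U$ of at least $d/2$ vertices outside $S$, a real $\sigma>0$, and lists $M(x)\subseteq\Gamma$ of size at most $\sigma$ for $x\in U$, such that every extension has $\pi(x)\in M(x)$. Initially $U=A$, $\sigma=1$, and $M(x)=\{\pi(x)\}$. Round $i$ is of one of two kinds.

\paragraph{Growing.}
Suppose that $|U|q<\log^2n$, as is the case in the first round. Then $|U|=o(n)$. Let $U'$ consist of the vertices outside $S\cup A\cup U$ that have a $G_i$-neighbour in $U$. Each of these chooses one such neighbour $x$ and receives the list $M(x)+Q$.

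At least $n/2$ vertices are eligible, and each joins $U'$ independently with probability at least $1-e^{-|U|q}\ge|U|q/(2\log^2n)$. The expected size of $U'$ is thus at least $|U|d/(4t\log^2n)\ge d\log^2n$. By Chernoff's bound, except with probability $e^{-d\log^2n/8}$, we may continue with
\[
|U'|\ge\frac{|U|\,d}{8t\log^2n},\qquad\sigma'=r\sigma.
\]

\paragraph{Pruning.}
Suppose that $|U|q\ge\log^2n$. This is not the first round, so $U$ is disjoint from $A$. Each element of a list $M(x)$ fits at most $r^2$ vertices. So, for at least half of the vertices $u\in A$, at most $2\sigma r^2/|A|\le3\sigma r^2/d$ elements of $M(x)$ fit $u$. Put $x$ in $U'$ if it has such a vertex $u$ as a $G_i$-neighbour, and keep in its list only the elements that fit $u$.

These events are independent for different $x$, and each has probability at least $1-e^{-|A|q/2}\ge dq/3$. The expected size of $U'$ is at least $|U|dq/3\ge d\log^2n/3$. Except with probability $e^{-d\log^2n/24}$, we may continue with
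\[
|U'|\ge\frac{|U|\,d^2}{6nt},\qquad\sigma'=\frac{3r^2}{d}\,\sigma.
\]

\paragraph{Emptying the lists.}
In both cases $|U'|\ge d/2$. Consider the quantity $\sigma|U|^{-\beta}$, which is initially at most one. Since $n^\beta=d$, the two kinds of round multiply it by at most
\[
\frac{r}{d^\beta}\,(8t\log^2n)^\beta
\qquad\text{and}\qquad
3(6t)^\beta\Bigl(\frac r{d^\beta}\Bigr)^2,
\]
respectively. By the choice of $r$, both factors are less than $1/2$. After $t$ successful rounds we therefore have $\sigma\le2^{-t}n^\beta<1$. Every vertex of the nonempty set $U$ then has an empty list, so no extension exists. Thus the seed has an extension with probability at most $te^{-d\log^2n/24}$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

At every density, a near-optimal colouring of $G(n,p)$ is obtained by giving nonzero weight to exactly the cycles through one vertex. These colourings have no even-coloured $2$-factor either, so Theorem~\ref{thm:main} remains true if we forbid all even-coloured $2$-factors at once.

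\paragraph{The remaining gaps}
We have not determined the constant in part (c), and part (b) leaves a polylogarithmic gap. Some factor beyond $d^\beta$ is needed in part (b), since at $d=d_0$ the quantity $d^\beta$ is bounded while the odd-Ramsey number has order $1/\beta$.

\begin{question}
Is $\ro(G(n,p),C_n)$ a.a.s.\ of order $d^\beta/\beta$ whenever $d_0\le d\le\sqrt n$?
\end{question}

\paragraph{Pseudorandom hosts}
Section~\ref{sec:build} uses only (T1)--(T4). The treatment of seeds, however, relies on a union bound, and the upper bounds in parts (a) and (b) rely on local sparsity.

\begin{question}
How small, and how large, can $\ro(G,C_n)$ be for a $d$-regular graph $G$ on $n$ vertices whose nontrivial eigenvalues are $O(\sqrt d)$?
\end{question}

\paragraph{Non-linear codes}
Our arguments use linearity throughout. They say nothing about Alon's question~\cite{Alon} of whether arbitrary $H$-codes have vanishing density for every fixed graph $H$ with a positive even number of edges.

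\end{document}
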